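\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Recoverable assignment and traveling salesman problems\\ under metric costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the recoverable assignment problem one seeks $T\geq 2$ perfect matchings, one for each of $T$ cost functions, which share a prescribed number of edges and have the smallest total cost. For general costs the problem is not approximable. Its approximability for metric costs is determined here. A deterministic $(3-2/T+\epsilon)$-approximation algorithm, based on a Lagrangian relaxation of the intersection constraint, is constructed. It is then shown that achieving the ratio $3-2/T-\epsilon$ is NP-hard for every fixed~$T$. In particular, the threshold for the two-stage problem, and for the recoverable robust problem under interval uncertainty, equals~2. In addition, the best known ratio for the metric recoverable traveling salesman problem is reduced from 4 to~3, for any number of stages, and the one for the two-step metric multistage matching problem is reduced from 3 to~2.
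\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a complete bipartite graph with sides $U$ and $W$, $|U|=|W|=n$, and let $\Phi$ denote the set of its perfect matchings. The \emph{assignment problem} asks for a cheapest element of~$\Phi$. It is polynomially solvable, also in nonbipartite graphs (see, e.g.,~\cite{S03}).

The subject of this paper is the \emph{recoverable assignment problem} (\textsc{Rec AP} for short). Its input consists of cost functions $c_1,\dots,c_T$, one for each of $T\geq 2$ \emph{stages}, and an integer \emph{recovery parameter} $k\in[0,n]$. With $L=n-k$ and $c_t(X)=\sum_{e\in X}c_t(e)$, the problem reads:
\begin{equation}
\label{recap}
\textsc{Rec AP}:\;\; \min\left\{\sum_{t=1}^T c_t(X_t)\,:\, X_1,\dots,X_T\in\Phi,\ |X_1\cap\dots\cap X_T|\geq L\right\}.
\end{equation}
So a core of $L$ edges is kept throughout, and the other $k$ edges may be adapted to each stage. If $G$ is the complete graph on $2n$ vertices, then (\ref{recap}) is the \emph{recoverable perfect matching problem} (\textsc{Rec PM}). If $G$ is the complete graph on $n$ vertices and $\Phi$ is the set of its Hamiltonian cycles, then (\ref{recap}) is the \emph{recoverable traveling salesman problem} (\textsc{Rec TSP}). An instance is \emph{metric} if each $c_t$ is a metric on~$V$. We allow distinct vertices to be at distance~0.

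The case $T=2$ is the basic one, because of its role in recoverable robust optimization~\cite{LLMS09}. There, a solution $X$ is bought at known costs~$C$. A \emph{scenario} $S\in\mathcal{U}$ then fixes the second stage costs $c^S$, and at most $k$ elements of $X$ may be replaced. This leads to the problem
\begin{equation}
\label{rob}
\textsc{Rob Rec AP}:\;\; \min_{X\in\Phi}\left(C(X)+\max_{S\in\mathcal{U}}\ \min_{Y\in\Phi:\,|Y\setminus X|\leq k}c^S(Y)\right),
\end{equation}
and to the analogous problems \textsc{Rob Rec PM} and \textsc{Rob Rec TSP}. When $\mathcal{U}$ is a product of intervals, (\ref{rob}) reduces to (\ref{recap}) with two stages.

Let us review what is known about these problems. If $\Phi$ is the set of spanning trees, then the two-stage problem is well solved. Hradovich, Kasperski and Zieli\'nski~\cite{HKZ17} gave a strongly polynomial algorithm for it. They move the intersection constraint into the objective with a multiplier~$\theta$, and then change the size of the intersection one unit at a time, by exchanges which keep the solution optimal for the relaxed problem. Extensions to matroids, polymatroids and valuated matroids can be found in~\cite{LPT22,IT22}.

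Much less is known beyond matroids. Fischer, Hartmann, Lendl and Woeginger~\cite{FHLW21} proved that two-stage \textsc{Rec AP} is W[1]-hard with respect to both $L$ and~$k$, and solved it in polynomial time when one cost matrix is Monge and the other is anti-Monge. Their reduction from grid tiling shows that it is NP-hard to decide whether the optimal value is~0. Hence no approximation ratio is attainable for general costs unless P${}={}$NP, and it is natural to assume the triangle inequality.

Under this assumption, Bampis, Escoffier, Lampis and Paschos~\cite{BELP18} studied the \emph{multistage matching problem}, in which changes of a matching are charged for instead of being limited. They obtained a 3-approximation algorithm for two and three time steps, and proved APX-hardness for two steps. The ratio~3 is easy to achieve for metric \textsc{Rec AP} as well (see the comment after Lemma~\ref{lcompl}). To the best of our knowledge, neither a better ratio nor any lower bound has been given for it, and its approximability has remained open.

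The \textsc{Rob Rec TSP} problem was introduced in~\cite{CG16}. Goerigk, Lendl and Wulf~\cite{GLW21} used the algorithm of~\cite{HKZ17} to obtain a 4-approximation for metric two-stage \textsc{Rec TSP}, which is the best ratio known. For more stages they gave a 2-approximation, but only when $L$ is constant.

In this paper we show that the approximation threshold of metric \textsc{Rec AP} is exactly $3-2/T$. The algorithm carries the Lagrangian approach of~\cite{HKZ17} over to matchings. In contrast to spanning trees, the relaxation now has a duality gap, and the unit exchanges leave two vertices unmatched. We prove that, after a polynomial enumeration, the cost of joining these two vertices fits into the slack left by the rest of the analysis. The algorithm also works for \textsc{Rec PM}. As further results we obtain the ratio~2 for the two-step problem of~\cite{BELP18}, and the ratio~3 for \textsc{Rec TSP} with arbitrary $T$ and~$L$.

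Section~\ref{salg} presents the algorithm and Section~\ref{shard} the matching lower bound. Section~\ref{stsp} is devoted to \textsc{Rec TSP}, and Section~\ref{srob} draws the consequences for the robust problems.

\section{The recoverable assignment problem}
\label{salg}

Throughout this section we consider a metric instance of \textsc{Rec AP} or \textsc{Rec PM}. The arguments are the same in both cases. If $L=n$, then it is enough to find a cheapest perfect matching for $c_1+\dots+c_T$, so we assume that $L<n$. Let $\mu_t=\min_{X\in\Phi}c_t(X)$. We begin with a simple consequence of the triangle inequality, in the spirit of~\cite{BELP18}.

\begin{lem}
\label{lcompl}
For any matching $Z$ and stage $t$, one can find in polynomial time $X_t\in\Phi$ such that $Z\subseteq X_t$ and $c_t(X_t)\leq \mu_t+2c_t(Z)$.
\end{lem}
\begin{proof}
Start with a perfect matching of cost $\mu_t$ and insert the edges of $Z$ one by one. If $uw\in Z$ is missing, then the current matching contains some edges $uw'$ and $u'w$, and we replace them with $uw$ and $u'w'$. Since $c_t(u'w')\leq c_t(u'w)+c_t(uw)+c_t(uw')$, the cost grows by at most $2c_t(uw)$. The edges of $Z$ inserted earlier are not incident to $u$ or $w$, so they stay in the matching.
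\end{proof}

Applying Lemma~\ref{lcompl} in every stage to a cheapest matching of size $L$ for $c_1+\dots+c_T$ gives a 3-approximation. To do better, we will choose $Z$ together with the whole matching of one stage. Renumber the stages so that $\mu_1\geq\mu_t$ for all~$t$, and put
\[
c=c_1,\qquad g=c_2+\dots+c_T .
\]
By Lemma~\ref{lcompl}, any $X\in\Phi$ and $Z\subseteq X$ with $|Z|=L$ can be extended to a feasible solution with $X_1=X$ and cost at most
\begin{equation}
\label{eext}
c(X)+2g(Z)+\sum_{t=2}^T\mu_t .
\end{equation}
Fix an optimal solution and denote its cost by $Opt$. Let $X^*$ be its first stage matching and let $Z^*$ consist of $L$ edges common to all its stages. Clearly,
\begin{equation}
\label{elb}
c(X^*)+g(Z^*)\leq Opt,\qquad \sum_{t=1}^T\mu_t\leq Opt .
\end{equation}

Let $\mathcal{P}$ be a partition of $V$, whose choice will be discussed later. We build a multigraph $G_{\mathcal{P}}$ on~$V$. For each edge $e\in E$ with both ends in one part of $\mathcal{P}$, it contains a \emph{private copy} of cost $c(e)$ and a \emph{shared copy} of cost $c(e)+g(e)$. For a set $Y$ of edges of $G_{\mathcal{P}}$, let $f(Y)$ be its total cost and let $s(Y)$ be the number of its shared copies. We only consider partitions for which $G_{\mathcal{P}}$ has a perfect matching.

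We would like to minimize $f(Y)$ over the perfect matchings with $s(Y)=L$. As in~\cite{HKZ17}, we relax this constraint with a multiplier $\theta\geq 0$. Put $f_\theta(Y)=f(Y)-\theta s(Y)$ and
\begin{equation}
\label{elag}
\phi(\theta)=\min\{f_\theta(Y)\,:\, Y \text{ is a perfect matching of } G_{\mathcal{P}}\}+\theta L .
\end{equation}
This is an ordinary minimum cost perfect matching problem. Its optimal solutions will be called \emph{$\theta$-optimal}. Suppose that every edge of $X^*$ lies within a part of~$\mathcal{P}$. Taking the shared copies for $Z^*$ and the private copies for $X^*\setminus Z^*$, we get from~(\ref{elb}) that
\begin{equation}
\label{ephi}
\phi(\theta)\leq Opt\quad\text{for all }\theta\geq 0 .
\end{equation}
A suitable multiplier can be found by the standard chord method~\cite{ES76}.

\begin{lem}
\label{ltheta}
One can find in polynomial time $\theta\geq 0$ and $\theta$-optimal matchings $Y'$, $Y''$ such that $s(Y')\leq L<s(Y'')$.
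\end{lem}
\begin{proof}
We maintain a $\theta'$-optimal matching $Y'$ and a $\theta''$-optimal matching $Y''$ with $s(Y')\leq L<s(Y'')$. Initially, $Y'$ is a cheapest perfect matching made of private copies and $\theta'=0$. Also, $Y''$ is a cheapest perfect matching made of shared copies and $\theta''=f(Y'')$. The matching $Y''$ is indeed $\theta''$-optimal, because $s(Y)\leq n-1$ implies $f_{\theta''}(Y)\geq-\theta''(n-1)=f_{\theta''}(Y'')$.

Let $\theta$ solve $f_\theta(Y')=f_\theta(Y'')$. The optimality of $Y'$ and $Y''$ gives $\theta'\leq\theta\leq\theta''$. Compute a $\theta$-optimal matching~$Y$. If $f_\theta(Y)=f_\theta(Y')$, then we stop. Otherwise $f_\theta(Y)<f_\theta(Y')$, while $f_{\theta'}(Y)\geq f_{\theta'}(Y')$. Subtracting yields $(\theta-\theta')(s(Y)-s(Y'))>0$, so $s(Y)>s(Y')$. In the same way $s(Y)<s(Y'')$. We replace $(Y',\theta')$ with $(Y,\theta)$ if $s(Y)\leq L$, and $(Y'',\theta'')$ with $(Y,\theta)$ otherwise. The difference $s(Y'')-s(Y')$ decreases, so there are at most $n$ iterations.
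\end{proof}

For spanning trees one can pass from $Y'$ to $Y''$ through $\theta$-optimal solutions of every intermediate cardinality. This fails for matchings. Let $\mathcal{P}=\{V\}$ and $n=2L\geq 4$. Define $c$ by placing $u_i\in U$ and $w_i\in W$ at the $i$th node of a cycle with $n$ unit edges. Let $g$ be 0 on the pairs $u_iw_{i+1}$ (indices modulo~$n$) and very large on all other pairs. Then $\phi(\theta)\leq\min\{\theta L,n-\theta L\}\leq n/2$. However, a perfect matching with $L$ shared copies costs at least~$n$, since it has either to go around the whole cycle or to walk back along each shared edge.

Unit steps become possible if we allow two vertices to stay unmatched. The starting point of the steps is chosen as in the gasoline argument of Berger, Bonifaci, Grandoni and Sch\"afer~\cite{BBGS11}.

\begin{lem}
\label{lstep}
Given $\theta$, $Y'$ and $Y''$ from Lemma~\ref{ltheta}, one can find in polynomial time a matching $H$ of $G_{\mathcal{P}}$ such that $s(H)=L$, $f(H)\leq\phi(\theta)$, and one of the following holds:
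\begin{itemize}
\item[(i)] $H$ is perfect;
\item[(ii)] $H$ misses exactly two vertices $a,b$, where $ab\in E$, and they belong to the same part of~$\mathcal{P}$, which has more than two vertices.
\end{itemize}
\end{lem}
\begin{proof}
The set $Y'\triangle Y''$ is a union of disjoint alternating cycles, some of which may consist of two parallel copies. Exchanging the edges along one of them decreases neither $f_\theta(Y')$ nor $f_\theta(Y'')$. These two changes are opposite, so both are zero. We perform the exchanges on $Y'$, cycle by cycle, until the number of shared copies first exceeds~$L$. Hence we may assume that $Y'$ and $Y''$ differ in a single cycle.

If $s(Y')=L$, then $H=Y'$ satisfies~(i). Assume that $s(Y')<L$. Let the cycle be $v_0,v_1,\dots,v_{2\ell}=v_0$, where $x_i=v_{2i-2}v_{2i-1}\in Y'$ and $y_i=v_{2i-1}v_{2i}\in Y''$ for $i=1,\dots,\ell$. The numbers $f_\theta(y_i)-f_\theta(x_i)$ add up to zero. Shift the indices cyclically, so that the sequence starts right after a position at which its partial sum is largest. Now all the partial sums are nonpositive. Thus the sets
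\[
Y_j=(Y'\setminus\{x_1,\dots,x_j\})\cup\{y_1,\dots,y_j\},\qquad j=0,\dots,\ell,
\]
satisfy $f_\theta(Y_j)\leq f_\theta(Y')$.

We have $s(Y_0)<L<s(Y_\ell)$, and consecutive values of $s(Y_j)$ differ by at most one. So there is $j\in\{1,\dots,\ell-1\}$ with $s(Y_j)=L$ and $s(Y_{j+1})=L+1$. In particular, $\ell\geq2$ and $x_{j+1}$ is a private copy. The set $H=Y_j\setminus\{x_{j+1}\}$ is a matching which misses only $a=v_0$ and $b=v_{2j+1}$. In the bipartite case these vertices are on opposite sides. The whole cycle lies in one part, so (ii) holds. Finally, $s(H)=L$ and
\[
f(H)\leq f(Y_j)=f_\theta(Y_j)+\theta L\leq f_\theta(Y')+\theta L=\phi(\theta).\qedhere
\]
\end{proof}

It remains to control the cost of the edge~$ab$, and this is the purpose of the partition. Fix a positive integer $p$ and put $\rho=Opt/p$. All distances below refer to the metric~$c$. We say that $\mathcal{P}$ is \emph{good} if it has a distinguished, possibly empty, part $R$ and
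\begin{itemize}
\item[(G1)] every edge of $X^*$ lies within a part;
\item[(G2)] every part other than $R$ has two vertices or has diameter at most $4\rho$;
\item[(G3)] for each $v\in R$, the edges of $X^*$ which lie in $R$ and have an end within distance $\rho$ of $v$ have total cost at most $Opt/p^2$.
\end{itemize}
A good partition can be obtained by ball growing (see, e.g.,~\cite{LR99}).

\begin{lem}
\label{lpart}
Without knowing $X^*$ or $Opt$, one can enumerate $n^{O(p^3)}$ partitions of $V$, at least one of which is good.
\end{lem}
\begin{proof}
We first construct a good partition using~$X^*$. Start with $R=V$ and repeat the following round as long as some $v\in R$ violates~(G3). Note that this can only happen when $\rho>0$. A radius $r$ \emph{cuts} an edge if exactly one of its ends is within distance $r$ of~$v$. By the triangle inequality, the radii cutting $e$ form an interval of length at most~$c(e)$. Since $c(X^*)\leq p\rho$, some $r\in[\rho,2\rho]$ cuts at most $p$ edges of~$X^*$. Each cut edge of $X^*$ lying in $R$ becomes a two-vertex part. The other vertices of $R$ within distance $r$ of $v$, if there are any, form one more part. All these vertices are removed from~$R$.

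Each round preserves (G1) and (G2). It removes from $R$ all the edges responsible for the violation, whose total cost exceeds $Opt/p^2$. Hence there are fewer than $p^2$ rounds, and at the end (G3) holds. A round is determined by the vertex~$v$, by one of at most $2n$ different balls centered at~$v$, and by at most $p$ edges. We can thus list all sequences of fewer than $p^2$ such choices, and keep those which define a partition.
\end{proof}

Given the matching $H$ from Lemma~\ref{lstep}, let $Z$ be the set of edges of $G$ whose shared copies are in~$H$. From now on we regard $H$ as a matching of~$G$, so that $f(H)=c(H)+g(Z)$. Put $X=H$ in case~(i) and $X=H\cup\{ab\}$ in case~(ii). The next lemma is the main step of the analysis. It says that $ab$ can be long only if $c(H)$ exceeds $\mu_1$ by about the same amount.

\begin{lem}
\label{lclose}
If $\mathcal{P}$ is good, then $c(X)\leq 2c(H)-\mu_1+8\rho$.
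\end{lem}
\begin{proof}
Suppose that $H$ is perfect, or that $a,b$ lie in a part other than~$R$. By Lemma~\ref{lstep} and (G2), we have $c(X)\leq c(H)+4\rho$. Since $c(X)\geq\mu_1$, we get $c(X)\leq 2c(X)-\mu_1\leq 2c(H)-\mu_1+8\rho$.

Now let $a,b\in R$. The set $H\triangle X^*$ contains an alternating path $Q$ from $a$ to~$b$. By (G1), this path stays in~$R$. As $H\triangle Q$ is a perfect matching, $\mu_1\leq c(H)-c(Q\cap H)+c(Q\cap X^*)$. Therefore
\begin{equation}
\label{eab}
c(ab)\leq c(Q\cap H)+c(Q\cap X^*)\leq c(H)-\mu_1+2c(Q\cap X^*).
\end{equation}
We claim that $c(Q\cap X^*)\leq 3\rho$. This is obvious if $Opt=0$, so let $\rho>0$. By Lemma~\ref{lstep} and~(\ref{ephi}), $c(H)\leq f(H)\leq Opt$, and so $c(Q)\leq c(H)+c(X^*)\leq 2p\rho$. Mark the vertex~$a$. Then, going along~$Q$, mark each vertex whose distance along $Q$ from the last marked vertex exceeds~$\rho$. At most $2p+1\leq 3p$ vertices are marked, and every vertex of $Q$ is within distance $\rho$ of one of them. Applying (G3) to the marked vertices gives $c(Q\cap X^*)\leq 3p\cdot Opt/p^2=3\rho$. Now (\ref{eab}) yields $c(X)=c(H)+c(ab)\leq 2c(H)-\mu_1+6\rho$.
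\end{proof}

The algorithm can now be summarized. For each partition from Lemma~\ref{lpart} such that $G_{\mathcal{P}}$ has a perfect matching, we compute $H$ by Lemmas~\ref{ltheta} and~\ref{lstep}, form the pair $(X,Z)$, and extend it to the other stages by Lemma~\ref{lcompl}. Every solution obtained is feasible, and the cheapest one is returned.

Consider a good partition. By (\ref{eext}) and Lemma~\ref{lclose}, the corresponding solution costs at most
\[
2\bigl(c(H)+g(Z)\bigr)-\mu_1+\sum_{t=2}^T\mu_t+8\rho=2f(H)+\left(\sum_{t=1}^T\mu_t-2\mu_1\right)+8\rho .
\]
We know that $f(H)\leq Opt$. Since $\mu_1$ is the largest of the numbers $\mu_t$, the term in parentheses is at most $(1-2/T)\sum_t\mu_t$, which by (\ref{elb}) is at most $(1-2/T)Opt$. The cost is thus at most $(3-2/T+8/p)Opt$. Choosing $p=\lceil 8/\epsilon\rceil$, we arrive at the following result.

\begin{thm}
\label{talg}
For every $\epsilon>0$, metric \textsc{Rec AP} and metric \textsc{Rec PM} with $T\geq 2$ stages are approximable within $3-2/T+\epsilon$. The algorithm is deterministic, and its running time is $n^{O(1/\epsilon^3)}$ times a polynomial in the input size.
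\end{thm}

When the multiplier is a part of the input, no unit steps are needed. This is the situation in the two-step metric multistage matching problem~\cite{BELP18}, where one minimizes $c_1(X_1)+c_2(X_2)+\lambda|X_2\setminus X_1|$ over $X_1,X_2\in\Phi$, for a given $\lambda\geq0$. The objective is symmetric in the stages, so again let $\mu_1\geq\mu_2$. Find $X_1\in\Phi$ which is cheapest for the costs $c_1(e)+\min\{2c_2(e),\lambda\}$. Put $Z=\{e\in X_1:2c_2(e)\leq\lambda\}$ and get $X_2$ from Lemma~\ref{lcompl}. If $(X_1^*,X_2^*)$ is an optimal pair, then the cost of $(X_1,X_2)$ is at most
\[
c_1(X_1)+2c_2(Z)+\lambda(n-|Z|)+\mu_2\leq c_1(X_1^*)+2c_2(X_1^*\cap X_2^*)+\lambda|X_1^*\setminus X_2^*|+\mu_2 .
\]
Together with $\mu_2\leq\mu_1\leq c_1(X_1^*)$, this proves the next theorem.

\begin{thm}
\label{tmulti}
The metric multistage matching problem with two time steps is approximable within~2.
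\end{thm}

\section{Hardness of approximation}
\label{shard}

In this section we prove that the constant $3-2/T$ cannot be reduced. We fix $T\geq2$ and start from the \textsc{Label Cover} problem. Its instance is a simple bipartite graph with edge set $\mathcal{E}$ and no isolated vertices, an alphabet $\Sigma$, and a nonempty relation $\Pi_e\subseteq\Sigma\times\Sigma$ for each $e\in\mathcal{E}$. A labeling of the vertices with elements of $\Sigma$ \emph{satisfies} $e$ if the labels of the left and the right end of $e$ form a pair in~$\Pi_e$. We use the following consequence of the PCP theorem and parallel repetition.

\begin{thm}[\cite{ALMSS98,R98}]
\label{tlc}
For every $\eta>0$ there is an alphabet $\Sigma$ for which it is NP-hard to distinguish between the instances in which some labeling satisfies all the edges (\emph{yes-instances}) and those in which no labeling satisfies more than $\eta|\mathcal{E}|$ edges (\emph{no-instances}).
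\end{thm}

For any constant $\Delta$ we may assume that all degrees are at least~$\Delta$. Indeed, replace every vertex with $\Delta$ copies and every edge with the $\Delta^2$ edges between the copies of its ends, all with the same relation. A labeling of the new instance gives, by picking a random copy of each vertex, a labeling of the old one which satisfies the same fraction of edges in expectation.

We first pass from two sides to $T$ stages, in the manner of Feige's multi-prover system~\cite{F98}. A \emph{test} $\tau$ consists of a bit and of an edge $e_{ij}\in\mathcal{E}$ for each pair $1\leq i<j\leq T$. The bit only serves to create two disjoint copies of the construction. Let $N$ be the number of tests. The \emph{question} $q_t(\tau)$ of stage $t$ consists of the bit, the right ends of the edges $e_{it}$, $i<t$, and the left ends of the edges $e_{tj}$, $j>t$. An \emph{answer} is an element of $\Sigma^{T-1}$, that is, a label for each of these $T-1$ entries.

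A \emph{witness} $\omega$ of $\tau$ selects a pair from $\Pi_{e_{ij}}$ for all $i<j$. It induces an answer $a_t(\omega)$ to each question $q_t(\tau)$. Witnesses of different tests are regarded as different. Three properties are immediate:
\begin{itemize}
\item a test is determined by its $T$ questions, because the graph is simple;
\item a witness of a given test is determined by its $T$ answers;
\item every question arises from at least $\Delta$ tests.
\end{itemize}
A \emph{strategy} $\sigma_t$ assigns an answer to each question of stage~$t$. A witness $\omega$ of $\tau$ \emph{agrees} with $\sigma_t$ if $a_t(\omega)=\sigma_t(q_t(\tau))$.

\begin{lem}
\label{ltests}
For a yes-instance, there are strategies $\sigma_1,\dots,\sigma_T$ such that every test has a witness agreeing with all of them. For a no-instance and arbitrary strategies, at most $\eta NT^2/2$ tests have a witness agreeing with two or more of them.
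\end{lem}
\begin{proof}
In the first case we answer according to a labeling which satisfies all the edges. In the second case fix $i<j$, and fix the bit and all the edges of a test except for~$e_{ij}$. Then the question of stage $i$ depends only on the left end of $e_{ij}$, and the question of stage $j$ only on its right end. So the labels given to these ends by $\sigma_i$ and $\sigma_j$ define a labeling of the \textsc{Label Cover} instance. If a witness agrees with both $\sigma_i$ and $\sigma_j$, then this labeling satisfies~$e_{ij}$. This happens for at most an $\eta$ fraction of the choices of~$e_{ij}$. It remains to sum over the pairs $i<j$.
\end{proof}

We now build an instance of \textsc{Rec AP}. As in the reduction for general costs in~\cite{FHLW21}, a label is represented by a path, and paths of different stages have an edge in common when their labels are compatible. In a metric we cannot forbid the edges outside the chosen path. We will show instead that each of them has to be paid for twice.

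For each stage $t$ and each question $q$ of this stage we define a \emph{network}. Let $\tau_1,\dots,\tau_D$, where $D=D(q)$, be the tests with $q_t(\tau_j)=q$. The network has a \emph{source}, a \emph{sink}, and, for each answer~$a$, a source--sink path called the \emph{track} of~$a$. The tracks are internally disjoint. Each of them consists of a link of length~$T$, then $D$ links of length~1, and then another link of length~$T$. The $j$th unit link is the \emph{slot} of $\tau_j$ on this track. The direction from the source to the sink is called \emph{up}.

The vertices of $G$ are placed at the nodes of the networks in the following way.
\begin{enumerate}
\item For each witness $\omega$ of each test $\tau$ we create the \emph{main} vertices $u_\omega\in U$ and $w_\omega\in W$. In stage $t$ they are placed in the network of $q_t(\tau)$, at the lower and the upper end, respectively, of the slot of $\tau$ on the track of $a_t(\omega)$.
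\item For each stage $t$ we create \emph{auxiliary} vertices of stage~$t$. They are added to the nodes of the networks of this stage so that the number of $U$-vertices minus the number of $W$-vertices is $1$ at each source, $-1$ at each sink, and $0$ at all other nodes. This is done identically for both values of the bit.
\item Each network receives equally many auxiliary vertices from $U$ and from~$W$. We can thus split the auxiliary vertices of stage $t$ into pairs of \emph{mates}, where mates are on opposite sides of $G$ and come from networks with different bits. In every stage other than~$t$, each such pair is placed in a separate one-node network.
\end{enumerate}
Let $c_t(x,y)$ be the shortest path distance between the nodes of $x$ and $y$ if they are in the same network of stage~$t$, and $3TN$ otherwise. Every network has diameter at most $N+2T\leq 3TN$, so $c_t$ is a metric. We set $L=N$. For fixed $T$, $\Sigma$ and $\Delta$, the construction takes polynomial time.

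\begin{lem}
\label{lyes}
For a yes-instance, $Opt\leq TN(1+2T/\Delta)$.
\end{lem}
\begin{proof}
Take the strategies from Lemma~\ref{ltests}. For each test choose a witness $\omega$ agreeing with all of them, and put $u_\omega w_\omega$ into~$Z$. Then $|Z|=N$. In the network of a question $q$ of stage~$t$, the edges of $Z$ occupy each slot on the track of $\sigma_t(q)$ exactly once, and no other slots.

Remove their ends. There remains one surplus $U$-vertex at the source and one at the upper end of the last slot of this track. There is also one surplus $W$-vertex at the lower end of its first slot and one at the sink. We match these four vertices along the two links of length~$T$. All the other vertices, including those in the one-node networks, are matched at cost~0 within their nodes. So the network contributes $D(q)+2T$. In each stage $\sum_q D(q)=N$ and there are at most $N/\Delta$ questions, and the bound follows.
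\end{proof}

\begin{lem}
\label{lno}
For a no-instance, $Opt\geq(3T-2-\eta T^3)N$.
\end{lem}
\begin{proof}
Let $X_1,\dots,X_T$ be a feasible solution and let $Z=X_1\cap\dots\cap X_T$, so $|Z|\geq N$. We may assume that no edge of any $X_t$ joins two different networks of stage~$t$, as otherwise the cost is at least~$3TN$.

An auxiliary vertex of stage $t$ must then be matched to its mate in the other stages, and it cannot be matched to its mate in stage~$t$. Hence every edge of $Z$ has the form $u_\omega w_{\omega'}$. Its ends are in the same network in all the stages, so $\omega$ and $\omega'$ are witnesses of the same test. Call this edge \emph{regular} if $\omega=\omega'$ and \emph{irregular} otherwise, and write $Z=Z_{\rm reg}\cup Z_{\rm irr}$.

Route each edge of $X_t$ along a shortest path from its $U$-end to its $W$-end. A regular edge is routed up its slot. Consider the network of a question~$q$. The inner nodes of the tracks are balanced. So the number of upward traversals minus the number of downward traversals is the same integer $y_a$ for all the links on the track of~$a$. At the source we get $\sum_a y_a=1$. The total length of the routes in this network is therefore $D(q)+2T$ plus twice the length traveled downwards. Let $\delta$ be the length traveled downwards in all the networks of all the stages. Then
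\begin{equation}
\label{edown}
\sum_{t=1}^T c_t(X_t)\geq TN+2\delta .
\end{equation}
Define $\sigma_t(q)$ to be any answer $a$ with $y_a\geq1$. We bound $\delta$ separately on the long links and on the slots.

If $u_\omega w_{\omega'}$ is irregular, then $a_t(\omega)\neq a_t(\omega')$ for some~$t$. In this stage its route joins inner nodes of two different tracks, so it passes through the source or the sink and goes down a link of length~$T$. Thus the long links contribute at least $T|Z_{\rm irr}|$ to~$\delta$.

Now fix a test $\tau$ and a stage~$t$, and put $a^*=\sigma_t(q_t(\tau))$. Let $z_a$ be the number of regular edges of $Z$ in the slot of $\tau$ on the track of~$a$. The sum $z(\tau)=\sum_a z_a$ is the number of regular edges of $Z$ coming from~$\tau$, so it does not depend on~$t$. The slot of $\tau$ on the track of $a$ is traversed downwards at least $\max\{0,z_a-y_a\}$ times. The sum of these numbers over all $a$ is at least
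\[
\sum_a(z_a-y_a)=z(\tau)-1 .
\]
If $z_{a^*}=0$, then this sum is even at least
\[
\sum_{a\neq a^*}(z_a-y_a)=z(\tau)-1+y_{a^*}\geq z(\tau).
\]
Let $h(\tau)$ be the number of stages in which $z_{a^*}>0$. Over all the stages, the slots of $\tau$ contribute at least $Tz(\tau)-h(\tau)$ to~$\delta$.

Observe that $z_{a^*}>0$ means that the witness of one of the $z(\tau)$ regular edges agrees with~$\sigma_t$. Hence $h(\tau)\leq z(\tau)$, unless some witness of $\tau$ agrees with two strategies. By Lemma~\ref{ltests} there are at most $\eta NT^2/2$ such exceptional tests, and for them $h(\tau)\leq T$. Altogether,
\[
\delta\geq T|Z_{\rm irr}|+(T-1)|Z_{\rm reg}|-\eta NT^3/2\geq(T-1)N-\eta NT^3/2 .
\]
Substituting this into~(\ref{edown}) completes the proof.
\end{proof}

The ratio between the bounds in Lemmas~\ref{lno} and~\ref{lyes} tends to $(3T-2)/T$ as $\eta\to0$ and $\Delta\to\infty$. Zero distances play no essential role here. Adding a tiny $\zeta>0$ to all distances between distinct vertices preserves the triangle inequality and increases the cost of every solution by~$\zeta nT$. By Theorem~\ref{tlc} we obtain the counterpart of Theorem~\ref{talg}.

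\begin{thm}
\label{thard}
For every fixed $T\geq2$ and $\epsilon>0$, it is NP-hard to approximate metric \textsc{Rec AP} with $T$ stages within $3-2/T-\epsilon$.
\end{thm}

\section{The recoverable traveling salesman problem}
\label{stsp}

We now turn to metric \textsc{Rec TSP} on $n\geq 3$ vertices. Here we use only the simpler scheme mentioned after Lemma~\ref{lcompl}: the common edges are chosen first and are then completed in each stage. In this section $c=c_1+\dots+c_T$. If $k\leq1$, then all the tours must coincide, and Christofides' algorithm~\cite{C76} applied to $c$ has ratio~$3/2$. So let $k\geq2$.

A \emph{$k$-path cover} is the edge set of $k$ vertex-disjoint paths which cover~$V$, where a path may be a single vertex. It has exactly $L=n-k$ edges. Conversely, any $L$ edges of a tour form a $k$-path cover. A $3/2$-approximation for covering a metric graph by $k$ paths with free ends was given by Wu, Cheng, Yang and Chu~\cite{WCYC23}. We include a short proof of the version we need.

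\begin{lem}
\label{lcover}
One can find in polynomial time a $k$-path cover $Z$ such that $c(Z)\leq\frac32c(Z^*)$ for every $k$-path cover~$Z^*$.
\end{lem}
\begin{proof}
Let $F$ be a cheapest spanning forest with $k$ components, so $c(F)\leq c(Z^*)$. Let $R$ contain one vertex from each component, and let $O$ be the symmetric difference of $R$ and the set of odd degree vertices of~$F$. Each component contains an odd number of vertices of~$O$. Thus $|O|\geq k$ and $|O|\equiv k \pmod 2$. Compute a cheapest matching $J$ on $O$ which misses exactly $k$ vertices of~$O$.

We show that $c(J)\leq c(Z^*)/2$. On each path of $Z^*$, join the consecutive vertices of $O$ by edges, and split these edges alternately into two matchings. If the path has an odd number of vertices of~$O$, then each matching misses one of them. If this number is even, then one matching misses none and the other at most two. The number of paths of the second kind is even, since $|O|\equiv k \pmod 2$.

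Form $J_1$ by taking one matching from each path, using the one which misses no vertex on exactly half of the paths of the second kind. Let $J_2$ consist of the remaining edges. Both $J_1$ and $J_2$ miss at most $k$ vertices of~$O$, and $c(J_1)+c(J_2)\leq c(Z^*)$. Deleting edges from the cheaper one until exactly $k$ vertices are missed gives the bound.

Add to the multigraph $F+J$ a new vertex, with one edge to each vertex of $R$ and one edge to each vertex of $O$ missed by~$J$. The result is connected and Eulerian, and the new vertex has degree~$2k$. Splitting an Euler tour at this vertex gives $k$ walks which cover $V$ and have total cost $c(F)+c(J)$. Keeping one occurrence of each vertex, we get at most $k$ disjoint paths of no greater cost. We then delete edges until there are exactly $k$ paths.
\end{proof}

The counterpart of Lemma~\ref{lcompl} is the classical rural postman heuristic~\cite{F79}. Let $\nu_t$ be the cost of an optimal tour for~$c_t$.

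\begin{lem}
\label{ltour}
For any $k$-path cover $Z$ and stage $t$, one can find in polynomial time a tour $X_t\supseteq Z$ with $c_t(X_t)\leq c_t(Z)+\frac32\nu_t$.
\end{lem}
\begin{proof}
Let $V'$ be the set of ends of the paths of~$Z$. Represent each path with at least one edge by a \emph{virtual} edge between its ends. Add a minimum spanning tree on~$V'$, and then a cheapest perfect matching on the vertices of odd degree. By shortcutting an optimal tour, we see that the tree costs at most $\nu_t$ and the matching at most~$\nu_t/2$.

Take an Euler tour and keep one occurrence of each vertex of~$V'$. For an end of a virtual edge, keep the occurrence at which this edge is traversed. This is well defined, because the virtual edges are disjoint. The shortcuts involve no virtual edges and do not increase the cost. Replacing each virtual edge with its path gives~$X_t$.
\end{proof}

Let $Z^*$ consist of $L$ edges common to the tours of an optimal solution. Then $c(Z^*)\leq Opt$ and $\sum_t\nu_t\leq Opt$. The tours obtained from Lemmas~\ref{lcover} and~\ref{ltour} share $L$ edges, and their total cost is at most $\frac32c(Z^*)+\frac32\sum_t\nu_t\leq 3\,Opt$. This proves the following theorem.

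\begin{thm}
\label{ttsp}
Metric \textsc{Rec TSP} is approximable within~3, also when $T$ and $k$ are a part of the input.
\end{thm}

\section{The recoverable robust problems}
\label{srob}

We finally return to problem~(\ref{rob}). Suppose that the second stage cost of each edge $e$ lies in an interval $[\underline{c}(e),\overline{c}(e)]$, and let $\mathcal{U}^I$ be the product of these intervals. For every~$X$, the scenario $\overline{c}$ is the worst one in~$\mathcal{U}^I$. Hence (\ref{rob}) coincides with (\ref{recap}) for $T=2$, $c_1=C$ and $c_2=\overline{c}$. Theorems~\ref{talg}, \ref{thard} and~\ref{ttsp} yield the next result.

\begin{thm}
Let $\mathcal{U}=\mathcal{U}^I$ and let $C$ and $\overline{c}$ be metrics. For every $\epsilon>0$, \textsc{Rob Rec AP} is approximable within $2+\epsilon$ and NP-hard to approximate within $2-\epsilon$. Furthermore, \textsc{Rob Rec PM} is approximable within $2+\epsilon$ and \textsc{Rob Rec TSP} within~3.
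\end{thm}

Budgeted scenario sets, such as the one of Bertsimas and Sim~\cite{BS03}, are subsets of $\mathcal{U}^I$ which contain the nominal scenario~$\underline{c}$. The argument used for them in~\cite{HKZ17} also works with an approximate solution of the nominal problem. Assume that $\underline{c}(e)\geq\alpha\overline{c}(e)$ for all $e\in E$, where $\alpha\in(0,1]$. Let $(X,Y)$ be a $\kappa$-approximate solution of (\ref{recap}) for the costs $C$ and~$\underline{c}$. The value of $X$ in~(\ref{rob}) is at most $C(X)+\overline{c}(Y)\leq(C(X)+\underline{c}(Y))/\alpha$. Since $\underline{c}\in\mathcal{U}$, the optimal value of the nominal problem is a lower bound for~(\ref{rob}). So $X$ is a $\kappa/\alpha$-approximate solution of~(\ref{rob}).

\begin{thm}
Let $\underline{c}\in\mathcal{U}\subseteq\mathcal{U}^I$, let $C$ and $\underline{c}$ be metrics, and let $\underline{c}\geq\alpha\overline{c}$. For every $\epsilon>0$, \textsc{Rob Rec AP} and \textsc{Rob Rec PM} are approximable within $(2+\epsilon)/\alpha$, and \textsc{Rob Rec TSP} within $3/\alpha$.
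\end{thm}

\section{Conclusions}

We have determined the approximation threshold of the metric recoverable assignment problem, which is $3-2/T$ for $T$ stages. The upper bound rests on a Lagrangian relaxation of the intersection constraint, whose duality gap is absorbed by the cost of completing the other stages. We have also improved the known ratios for the metric recoverable traveling salesman problem and for the two-step metric multistage matching problem.

Several questions remain. Our lower bound uses the bipartition, so we do not know whether Theorem~\ref{talg} is tight for \textsc{Rec PM}. We have no matching lower bounds for Theorems~\ref{tmulti} and~\ref{ttsp} either. It would be particularly interesting to approximate two-stage \textsc{Rec TSP} within a ratio below~3, by choosing the common paths together with one of the tours. One may also ask whether the ratio $3-2/T$ can be attained exactly, without the additional~$\epsilon$.

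\end{document}
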